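# Lifetime of arrested transport for dipolar bosons in deep 1D optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the expansion of $N$ dipolar bosons in a deep 1D optical lattice, in the continuum model for which Roy, Trombettoni and Chakrabarti reported arrested transport. With probability tending to one in the deep-lattice limit, every crystal stays bound for all times. It moves at a speed of order at most $J^s$, where $J$ is the single-particle hopping and $s$ is a combinatorial exponent between $2$ and $N$. Equally spaced crystals move ballistically with $s=N$. For the four-boson release that was simulated, $s=2$: the arrest ends at times of order $J^{-2}$, and we obtain the limiting velocity distribution in closed form. For a generic interaction tail, no singly occupied crystal is permanently arrested.

## I. Introduction

Interactions can strongly slow the expansion of ultracold atoms in an optical lattice [1]. One reason is that a narrow band cannot absorb the interaction energy, so that repelling particles bind [2].

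Roy, Trombettoni and Chakrabarti [3] simulated the release of four bosons from a harmonic trap into a continuum lattice. In deep lattices the cloud with contact interactions expanded, while the dipolar cloud stayed in place throughout the simulation. They called this *arrested transport*. A simulation over a finite time cannot tell whether the arrest is permanent, or how long it lasts.

The closest theory concerns the extended Bose–Hubbard model. Barbiero *et al.* [4] described dynamically bound dipolar crystals. They estimated that an $N$-particle cluster hops at order $J^N$, and noted that clusters can resonate internally. Later work studied dimer clustering [5], Hilbert-space shattering and its decay through high-order processes [6,7], and the quantum walks of dimers in two dimensions [8]. These results are numerical or perturbative, and they assume the single-band model. Rigorous band-width asymptotics in a deep continuum lattice are classical for one particle [9].

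Here we prove statements, valid for all times, about the interacting continuum Hamiltonian of Ref. [3]. Theorem 1 shows that every crystal stays bound, and bounds its speed. Theorems 2 and 3 give the exact law of motion for equally spaced crystals of any size and for the initial state of Ref. [3]. The latter moves at order $J^2$, and not at the order $J^4$ suggested by its particle number. Theorem 4 excludes permanent arrest for generic interactions.

The difficulty is that the relevant amplitudes are exponentially smaller than the errors of the single-band approximation. We use an imaginary gauge transformation [10], tuned to make hopping in one direction of order one. Amplitudes of every order can then be read off from a single limit.

Section II defines the model and Sec. III the quantities of interest. Section IV identifies the initial state, Sec. V treats the dynamics, and Sec. VI concludes. The longer proofs are in the appendices.

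## II. The model

We take the dimensionless Hamiltonian of Ref. [3], Eqs. (5) and (7), on the infinite line. After the release, $N\ge2$ bosons evolve under

$$H=\sum_i h_i+\sum_{i<j}W(x_i-x_j),\qquad h=-\tfrac12\partial_x^2+V\sin^2x,\qquad W(x)=\frac{g_d}{|x|^3+\alpha},\tag{1}$$

with $g_d,\alpha>0$. We let $V\to\infty$ with all other parameters fixed. The symbol $o(1)$ refers to this limit, and constants $C$ do not depend on $V$ or on time.

Put $\Omega=\sqrt{2V}$. The lowest band of $h$ has centre $\varepsilon=\Omega/2+O(1)$ and hopping

$$J=\frac{2}{\sqrt\pi}\,\Omega^{3/2}e^{-2\Omega}\,(1+o(1)).\tag{2}$$

Both are defined precisely in Appendix A.

The interaction at a distance of $r$ sites is

$$W_r=W(\pi r)=\frac{g_d\,\pi^{-3}}{r^3+\nu},\qquad \nu=\alpha/\pi^3 .$$

We assume that $\nu$ is transcendental. This excludes only countably many $\alpha$. By Lindemann's theorem it holds for every rational $\alpha>0$, including the value $0.05$ used in Ref. [3].

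A rational linear relation among the $W_r$ would then be an identity in $\nu$. This is impossible, because the $W_r$ have distinct poles. Hence

$$W_0,W_1,W_2,\dots\ \text{are linearly independent over }\mathbb Q.\tag{3}$$

Apart from Theorems 2 and 3 and the numerical values in Sec. IV, our arguments need only that $W\ge0$ is even and continuous, tends to zero at infinity, and satisfies (3).

## III. Quantities of interest

(i) A *configuration* is a list of occupied sites $a=(a_1\le\dots\le a_N)$. Its interaction energy and centre of mass are

$$U(a)=\sum_{i<j}W_{a_j-a_i},\qquad X(a)=\frac\pi N\sum_ia_i .$$

We write $a+n$ for its translate by $n$ sites. The least number of hops from $a$ to $b$ is $|a-b|=\sum_i|a_i-b_i|$. The bosonic hopping operator is $T=T_++T_+^\dagger$, with $T_+=\sum_n\hat b^\dagger_{n+1}\hat b_n$.

(ii) Rounding each particle position to the nearest site gives a random configuration $a(t)$. All probabilities below refer to this measurement. The rms radius is defined by $R(t)^2=N^{-1}\sum_i\langle x_i^2\rangle_t$.

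(iii) The *family* of a configuration $c$ is $\Gamma=\{a:U(a)=U(c)\}$.

**Lemma 1.** *The family $\Gamma$ consists of the configurations with the same multiset of pair distances as $c$. It contains finitely many shapes up to translation. There is $\rho>0$ such that $|U(a)-U(c)|\ge2\rho$ for all $a\notin\Gamma$.*

*Proof.* The first claim is (3). The second follows because all members have the same diameter.

Suppose that $U(a^{(k)})\to U(c)$ with $a^{(k)}\notin\Gamma$. Along a subsequence, each pair distance is constant or diverges. Then $U(c)$ is the sum of $W_r$ over the constant distances. By (3), these are all $N(N-1)/2$ distances of $c$. Thus $a^{(k)}\in\Gamma$, a contradiction. ∎

(iv) Join $a,b\in\Gamma$ whenever $|a-b|\le m$. The *exponent* $s$ is the least $m$ for which this graph has an infinite component. If $\Gamma$ has $n_\Gamma$ shapes, then

$$\max(2,N/n_\Gamma)\le s\le N.$$

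The upper bound follows from $|a-(a+1)|=N$. Since the diameter is fixed, a step that moves the first particle also moves the last, so $s\ge2$. Finally, a self-avoiding path of $n_\Gamma$ steps visits two translates of one shape, and these are at least $N$ hops apart.

(v) Let $Q$ be the diagonal operator equal to $[U(c)-U]^{-1}$ outside $\Gamma$ and to zero on $\Gamma$. For $a,b\in\Gamma$ with $m=|a-b|\ge1$, define

$$\tau(b,a)=(-1)^m\langle b|T(QT)^{m-1}|a\rangle .\tag{4}$$

This is a finite sum over the shortest paths from $a$ to $b$.

## IV. Initial state

Let $w$ be the normalized Gaussian $e^{-\Omega x^2/2}$, cut off at $|x|=\ell/\sqrt\Omega$, where $\ell\to\infty$ slowly (Appendix A). Placing a copy of $w$ at each point $\pi a_i$ and symmetrizing gives orthonormal states $|a\rangle$. We write $I\varphi=\sum_a\varphi(a)|a\rangle$.

**Lemma 2.** *The ground state of $H+\frac12\omega^2\sum_ix_i^2$ lies within $o(1)$ of the span of the states $|a\rangle$ that minimize*

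$$F(a)=U(a)+\tfrac12\omega^2\pi^2\sum_ia_i^2 .$$

The proof is in Appendix C.

Reference [3] uses $N=4$, $g_d=25$, $\alpha=0.05$ and $\omega=0.22$. Then $\frac12\omega^2\pi^2\approx0.23884$, $W_0=500$, and

$$W_1,\dots,W_5\approx0.804990,\ \ 0.100766,\ \ 0.029861,\ \ 0.012598,\ \ 0.006450 .$$

Up to reflection, the singly occupied configurations with $\sum a_i^2\le13$ are the following.

| $a$ | $(-1,0,1,2)$ | $(-2,0,1,2)$ | $(-2,-1,1,2)$ | $(-1,0,1,3)$ |
|---|---|---|---|---|
| $F(a)$ | 4.079 | 4.004 | 4.172 | 4.481 |

No other configuration competes. Double occupancy costs at least $500$. An adjacent pair together with $\sum a_i^2\ge14$ gives $F>4.1$. Without an adjacent pair, $\sum a_i^2\ge20$ and $F>4.7$.

The minimizers are therefore $A_0$ and $B_0$, where

$$A_n=(n-2,\,n,\,n+1,\,n+2),\qquad B_n=(n-2,\,n-1,\,n,\,n+2).$$

The ground state is positive and even under reflection, so

$$\psi(0)=\frac{|A_0\rangle+|B_0\rangle}{\sqrt2}+o(1).\tag{5}$$

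Thus the crystal contains one vacancy. This is consistent with the five density peaks described in Ref. [3] at $V=5$, and with the skipped site at $V=10$.

## V. Expansion dynamics in the lattice

### A. Effective Hamiltonian

Fix $c$ and set $\tilde H=H-N\varepsilon-U(c)$.

**Proposition 1.** *For large $V$ there are an isometry $\mathcal I$ on $\ell^2(\Gamma)$ and a Hermitian matrix $K$ such that $\tilde H\mathcal I=\mathcal IK$ and $\|\mathcal I-I\|\to0$ on $\ell^2(\Gamma)$. The matrix $K$ is invariant under translations and reflection, $\|K\|\to0$, and*

$$|K(b,a)|\le(CJ)^{|a-b|}\qquad(a\ne b).\tag{6}$$

*If $a\neq b$ and no shortest path between them meets a third member of $\Gamma$, then*

$$K(b,a)=J^{|a-b|}\,[\tau(b,a)+o(1)].\tag{7}$$

The proof is in Appendices A and B.

The intertwining relation is exact. So if $\psi(0)=I\varphi+o(1)$ with $\varphi\in\ell^2(\Gamma)$ normalized, then

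$$\sup_t\big\|e^{-it\tilde H}\psi(0)-Ie^{-itK}\varphi\big\|\to0 .\tag{8}$$

Up to $o(1)$ in total variation, the law of $a(t)$ is therefore $|(e^{-itK}\varphi)(a)|^2$ at all times.

### B. Arrested transport of an arbitrary crystal

**Theorem 1.** *Let $\psi(0)=I\varphi+o(1)$, with $\varphi$ normalized and supported on a fixed finite subset of $\Gamma$.*

*(a) Uniformly in $t$, $\Pr[a(t)\in\Gamma]=1-o(1)$.*

*(b) For every $\delta>0$ there is $C_\delta$ such that, for large $V$ and all $t\ge0$,*

$$\Pr\big[\,|X(a(t))|>C_\delta(1+J^st)\,\big]\le\delta .$$

*Proof.* Part (a) follows from (8).

For (b), join members of $\Gamma$ that are fewer than $s$ hops apart. The components are finite, and by periodicity their diameters are bounded. Let $Y(a)$ be the mean of $X$ over the component of $a$. Then $|Y-X|\le C$.

Entries of $K$ with $|a-b|<s$ do not contribute to $[K,Y]$. At most $Cm$ members of $\Gamma$ lie within $m$ hops of a given one, so (6) gives

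$$\|[K,Y]\|\le C\sum_{m\ge s}m^2(CJ)^m\le CJ^s .$$

Hence $\|Xe^{-itK}\varphi\|\le C(1+J^st)$. Chebyshev's inequality and (8) complete the proof. ∎

By Lemma 2, this applies to release from the trapped ground state for every $N$. If the minimizers of $F$ lie in several families, it applies to each component.

For comparison, impenetrable bosons with contact interaction map onto free fermions [11], whose lowest-band speeds reach $2\pi J(1+o(1))$. Since $s\ge2$, every dipolar crystal is slower by at least one power of $J$.

### C. Equally spaced crystals

We need a uniform version of the standard ballistic limit for Bloch bands [12]. Write $\hat\varphi(\theta)=\sum_n\varphi(n)e^{-in\theta}$, where $n$ labels translations.

**Lemma 3.** *Let Hermitian Bloch matrices $k_V(\theta)$ converge in $C^2$ to $k(\theta)$. Suppose that $k$ has simple eigenvalues $e_j(\theta)$, with projectors $\Pi_j(\theta)$. Let $\varphi$ be fixed, normalized and finitely supported. As $V\to\infty$ and $\bar t\to\infty$ in any manner, the law of $n/\bar t$ in the state $e^{-i\bar tk_V}\varphi$ converges to that of $e_j'(\theta)$ with weight $\|\Pi_j\hat\varphi\|^2d\theta/2\pi$.*

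*Proof.* The characteristic function is

$$\int\frac{d\theta}{2\pi}\Big\langle e^{-i\bar tk_V(\theta)}\hat\varphi(\theta),\ e^{-i\bar tk_V(\theta-\xi/\bar t)}\hat\varphi(\theta-\xi/\bar t)\Big\rangle .$$

Expand in the eigenprojectors of $k_V$, whose derivatives are uniformly bounded. The cross terms are $O(1/\bar t)$. The phases of the diagonal terms converge uniformly to $e^{i\xi e_j'(\theta)}$. ∎

**Theorem 2.** *Let $c=(q,2q,\dots,Nq)$, with any $N\ge2$ and any integer $q\ge1$, and let $\psi(0)=|c\rangle+o(1)$. Then $s=N$ and $\tau:=\tau(c+1,c)\neq0$.*

*(a) At time $t=\bar t/J^N$, with $\bar t$ fixed, $\Pr[a(t)=c+n]\to\mathsf J_n(2\tau\bar t)^2$, where $\mathsf J_n$ is the Bessel function.*

*(b) As $V\to\infty$ and $J^Nt\to\infty$ in any manner, $X(a(t))/(J^Nt)$ converges in law to $2\pi\tau\sin\theta$, with $\theta$ uniform on $[0,2\pi)$.*

*Proof.* A member of $\Gamma$ has $N$ distinct sites, spaced by multiples of $q$, and diameter $(N-1)q$. It is therefore a translate of $c$, and $s=N$.

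By (6) and (7), the Bloch symbol of $[K-K(c,c)]/J^N$ converges in $C^2$ to $2\tau\cos\theta$. Parts (a) and (b) follow from (8) and Lemma 3.

It remains to exclude cancellation among the $N!$ paths in (4). Regard $\tau$ as a rational function of $\nu$, and let $\nu\to-(q-1)^3$. Then $W_{q-1}$ diverges, while all other $W_r$ and $U(c)$ stay finite.

If a path advances some particle $i$ before particle $i+1$, it creates the distance $q-1$. Its contribution then tends to zero. Only the order $N,N-1,\dots,1$ survives. Its denominators are

$$\sum_{i\le k<j}\big[W_{(j-i)q}-W_{(j-i)q+1}\big],\qquad k=1,\dots,N-1 .$$

They are positive, because $W_r$ decreases strictly for $r\ge q$ at this value of $\nu$. So the rational function is not identically zero. Up to the factor $(g_d\pi^{-3})^{1-N}$ it has algebraic coefficients, so it cannot vanish at a transcendental $\nu$. ∎

For $q=1$ and $\alpha\to0$, the same argument gives

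$$|\tau|\to\prod_{k=1}^{N-1}\Big[\sum_{r=1}^k(W_r-W_{r+N-k})\Big]^{-1}.$$

At $N=2$ this is $8/(7W_1)$, the known hard-core dimer coefficient [4,5].

### D. Four bosons released from the trap

Define

$$\tau_1=\frac1{W_2-W_3}-\frac2{W_0-2W_1+2W_2-W_3},\qquad \tau_2=\frac1{W_1-W_3+W_4-W_5}-\frac1{W_1-W_4}.\tag{9}$$

With the values in Sec. IV, $\tau_1\approx14.10$ and $\tau_2\approx0.01795$.

**Theorem 3.** *Release the trapped ground state with $N=4$, $g_d=25$, $\alpha=0.05$ and $\omega=0.22$. Then $\Gamma=\{A_n,B_n:n\in\mathbb Z\}$ and $s=2$.*

*(a) At time $t=\bar t/J^2$, with $\bar t$ fixed, the law of $a(t)$ converges to that of the quantum walk started from (5) and generated by*

$$k=\sum_n\big(\tau_1|B_n\rangle\langle A_n|+\tau_2|B_{n+1}\rangle\langle A_n|+\mathrm{h.c.}\big).\tag{10}$$

*(b) As $V\to\infty$ and $J^2t\to\infty$ in any manner, $X(a(t))/(J^2t)$ converges in law to*

$$v(\theta)=\frac{\pi\tau_1\tau_2\sin\theta}{\sqrt{\tau_1^2+\tau_2^2+2\tau_1\tau_2\cos\theta}},\qquad\theta\ \text{uniform on }[0,2\pi).\tag{11}$$

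*The maximal speed is $\pi\tau_2J^2\approx0.056\,J^2$. In the same limit, $\liminf R(t)/(J^2t)\ge\pi\tau_2/\sqrt2$.*

*Proof.* The pair distances are $1,1,2,2,3,4$. Of the three singly occupied shapes of diameter four, only $A$ and $B$ have these distances. The pairs $(A_n,B_n)$ and $(A_n,B_{n+1})$ are two hops apart. All other pairs are at least four hops apart, so $s=2$.

The two shortest paths from $A_0$ to $B_0$ pass through $(-2,-1,1,2)$ and $(-2,0,0,2)$. The second carries a bosonic factor $2$. The two shortest paths from $A_0$ to $B_1$ pass through $(-2,0,1,3)$ and $(-1,0,1,2)$. None of these four configurations is in $\Gamma$, and (4) gives (9).

Reflection symmetry makes the diagonal of $K$ exactly constant. After this constant is removed, the Bloch matrix of $K/J^2$ converges in $C^2$ to that of (10). With (8), this proves (a).

The bands of (10) are $\pm|\tau_1+\tau_2e^{i\theta}|$. They are simple because $\tau_1>\tau_2>0$. Their velocities are $\mp v(\theta)$, which are odd in $\theta$. Their weights in the state (5) are even in $\theta$ and sum to one. Lemma 3 therefore gives (11).

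The bound $|\tau_1+\tau_2e^{i\theta}|\ge\tau_1|\sin\theta|$ is attained at $\cos\theta=-\tau_2/\tau_1$, which gives the maximal speed. The mean of $v^2$ is $\pi^2\tau_2^2/2$. Since $R^2$ dominates the mean square of the centre of mass, Fatou's lemma gives the last claim. ∎

Equation (10) is a Su–Schrieffer–Heeger chain [13]. The vacancy crosses the crystal at the rate $\tau_1J^2$. The two end particles then advance together at the rate $\tau_2J^2$, which is almost 800 times smaller because their two paths nearly cancel. These two resonant steps translate the crystal without any fourth-order process.

The arrest thus lasts for a time of order $1/(\tau_2J^2)$. Inserting $V=10$ into (2) gives a time of order $10^7$, whereas the latest correlation plots in Ref. [3] are at $t=500$. This number is only indicative, since the theorems give no explicit threshold for $V$.

### E. Mobility for generic interactions

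For a general crystal, cancellations could in principle make a band of $K$ exactly flat.

**Theorem 4.** *Suppose that the values $W_r$ are algebraically independent over $\mathbb Q$, and let $c$ be any singly occupied configuration. For large $V$, the spectrum of $K$ is purely absolutely continuous. For the initial states of Theorem 1,*

$$\sup_{L>0}\ \limsup_{t\to\infty}\ \Pr[\,|X(a(t))|\le L\,]=o(1).$$

The proof is in Appendix D. The dipolar form (1) does not itself satisfy the hypothesis. The hypothesis holds almost surely once the $W_r$ are perturbed by independent, continuously distributed amounts, however small.

## VI. Conclusion

In a deep lattice, the dipolar crystal stays bound for all times, with probability tending to one. Its motion is limited by the hardest step in a chain of configurations with identical pair distances. For the parameters of Ref. [3], the arrest is temporary: the crystal leaves as a whole, at speeds of order $J^2$ distributed according to (11).

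The results are asymptotic in $V$ at fixed $N$, and do not describe the shallow and intermediate lattices of Ref. [3]. They control a fraction $1-o(1)$ of the state. The remainder may be faster and may dominate $R(t)$, for which we prove only a lower bound. For the exact potential (1), we have not proved mobility beyond the cases in Theorems 2 and 3.

## Appendix A: One-way hopping of a single particle

**The discriminant.** Let $\Delta(E)$ be the Hill discriminant of $h$. We use three standard facts [14,15].

- The equation $hu=Eu$ has a solution with $u(x+\pi)=\mu u(x)$ exactly when $\Delta(E)=\mu+\mu^{-1}$.
- The function $\Delta$ is entire of order $1/2$. It has one simple zero $\varepsilon_n$ in each band and no other zeros.
- The first two bands lie at $\Omega/2+O(1)$ and $3\Omega/2+O(1)$. The first has width $(8/\sqrt\pi)\,\Omega^{3/2}e^{-2\Omega}(1+o(1))$.

Define $\varepsilon=\varepsilon_1$ and $J=-1/\Delta'(\varepsilon)$. Comparison with the free particle gives $\varepsilon_n\ge(n-1)^2/2$, so $\sum_{n\ge2}(\varepsilon_n-\varepsilon)^{-1}=O(\Omega^{-1/2})$. Hadamard's factorization then yields

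$$-J\Delta(\varepsilon+z)=z\prod_{n\ge2}\Big(1-\frac z{\varepsilon_n-\varepsilon}\Big)=z\,(1+o(1)),\tag{A1}$$

uniformly for bounded complex $z$. In particular, the band width is $4J(1+o(1))$, which gives (2).

**The weight.** Fix $\lambda>0$. For large $V$, the energy $\varepsilon-2\lambda$ lies below the spectrum. It has positive solutions $u_\pm$ with

$$u_\pm(x+\pi)=e^{\pm\kappa}u_\pm(x),\qquad u_-(x)=u_+(-x),\qquad u_\pm(0)=1 .$$

By (A1), $\kappa=\ln(2\lambda/J)+o(1)=O(\Omega)$. Set

$$u=\sqrt{u_+u_-},\qquad\Phi=\frac\eta2\ln\frac{u_+}{u_-},\qquad\eta=\frac{\ln(\lambda/J)}{\kappa}.$$

Then $u$ is periodic, $\Phi(0)=0$, and $\Phi(x+\pi)=\Phi(x)+\ln(\lambda/J)$. Also $\eta\to1$ and $1-\eta^2\ge1/(C\Omega)$.

In the variable $y=\sqrt\Omega\,x$, the equation for $u_+$ converges locally to the oscillator equation at energy $1/2$. Its normalized even and odd solutions are $e^{-y^2/2}$ and $e^{-y^2/2}\int_0^ye^{r^2}dr$. Positivity at $y=\pm L$ gives

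$$\limsup|\partial_yu_+(0)|\le\Big(\int_0^Le^{r^2}dr\Big)^{-1}$$

for every $L$. Thus $u_\pm\to e^{-y^2/2}$ and $\Phi\to0$, locally uniformly in $y$.

Choose the cutoff $\ell\to\infty$ so slowly that $\ell/\sqrt\Omega\to0$ and $\Phi\to0$ uniformly on the support of $w$.

For $\sigma\in\{0,\pm1\}$, define the periodic operator

$$h_\sigma=e^{\sigma\Phi}he^{-\sigma\Phi}-\varepsilon .$$

We work on the cell $|x|\le\pi/2$, with Bloch phase $\theta$.

**Lemma 4.** *Let $\mathcal E_\sigma[f]=\mathrm{Re}\langle f,h_\sigma f\rangle+2\lambda\|f\|^2$. Then $\mathcal E_\sigma\ge0$. Moreover, there is $\delta_V\to0$, independent of $\theta$, such that*

$$\|f-\langle w,f\rangle w\|^2\le\delta_V\big(\mathcal E_\sigma[f]+\|f\|^2\big).\tag{A2}$$

*Proof.* The real part of $h_\sigma$ is $h-\varepsilon-\sigma^2\Phi'^2/2$, so it suffices to treat $\sigma=\pm1$. Direct differentiation gives $[h-\Phi'^2/(2\eta^2)]u=(\varepsilon-2\lambda)u$. The ground-state representation then gives

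$$\mathcal E_{\pm1}[f]=\frac{\eta^2}2\int u^2\,|(f/u)'|^2\,dx+(1-\eta^2)\,\langle f,(h-\varepsilon+2\lambda)f\rangle .$$

Both terms are nonnegative. Write $Z=\mathcal E_{\pm1}[f]+\|f\|^2$ and fix $L$.

The second term gives $\langle f,hf\rangle\le C\Omega Z$. For $|y|>L$ in the cell, $V\sin^2x\ge2\Omega L^2/\pi^2$. So the mass of $f$ in that region is at most $CZ/L^2$.

On $|y|\le L$, the function $u$ is bounded above and below by positive constants depending only on $L$. By the first term and Poincaré's inequality, $f$ differs there from a multiple of $u$ by at most $C_LZ/\Omega$ in squared norm.

Finally, the normalized restriction of $u$ to $|y|\le L$ approaches $w$ when first $V\to\infty$ and then $L\to\infty$. Taking the limits in this order proves (A2). ∎

Let $\iota$ map site $n$ of $\ell^2(\mathbb Z)$ to $w(x-\pi n)$. Let $S_{\pm1}$ be the right and left shifts, and put $S_0=0$.

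**Lemma 5.** *For every $\beta>0$,*

$$\|e^{-\beta h_\sigma}\|\le e^{2\lambda\beta},\qquad\big\|e^{-\beta h_\sigma}-\iota\,e^{\beta\lambda S_\sigma}\iota^\dagger\big\|\to0 .$$

*Proof.* The first bound follows from $\mathcal E_\sigma\ge0$.

Take $\sigma=1$. A number $z$ is an eigenvalue at Bloch phase $\theta$ when

$$\Delta(\varepsilon+z)=(\lambda/J)e^{-i\theta}+(J/\lambda)e^{i\theta}.$$

By (A1) and Rouché's theorem, there is a solution $z=-\lambda e^{-i\theta}+o(1)$. Its leading term is the symbol of $-\lambda S_1$. The case $\sigma=-1$ is its mirror image, and for $\sigma=0$ one has $z=O(J)$.

The adjoint operator $h_{-\sigma}$ has the eigenvalue $\bar z$. Let $f_R$ and $f_L$ be the normalized right and left eigenvectors. By (A2), both equal $w+o(1)$ for suitable phases. So the projector $|f_R\rangle\langle f_L|/\langle f_L,f_R\rangle$ tends to $|w\rangle\langle w|$.

Its kernel $f_L^\perp$ is invariant, and on it $|\langle w,f\rangle|=o(1)\|f\|$. By (A2), the real part of $h_\sigma$ on this subspace is at least $1/(2\delta_V)-C\to\infty$. The semigroup therefore tends to zero there. All these estimates are uniform in $\theta$. ∎

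## Appendix B: Proof of Proposition 1

**The limit of the resolvent.** First let the particles be labelled, so that configurations lie in $\mathbb Z^N$ and $I=\iota^{\otimes N}$. Put $D=U-U(c)$ and $\lambda=\rho/(2N)$. For $\sigma\in\{0,\pm1\}^N$, define

$$\Phi_\sigma=\sum_i\sigma_i\Phi(x_i),\qquad\tilde H_\sigma=e^{\Phi_\sigma}\tilde He^{-\Phi_\sigma},\qquad L_\sigma=D-\lambda\sum_iS^{(i)}_{\sigma_i}.$$

The interaction commutes with $\Phi_\sigma$. It is bounded and uniformly continuous, so its compression by $I$ tends to $U$ in norm.

Expand $e^{-\beta\tilde H_\sigma}$ in a Dyson series in the interaction. Lemma 5 and dominated convergence give

$$\|e^{-\beta\tilde H_\sigma}-Ie^{-\beta L_\sigma}I^\dagger\|\to0 .$$

A Laplace transform then yields

$$\big\|(z-\tilde H_\sigma)^{-1}-I(z-L_\sigma)^{-1}I^\dagger\big\|\to0\tag{B1}$$

at a sufficiently negative point $z=z_0$.

Resolvents obey $\mathcal R(z)=\mathcal R(z_0)[1+(z-z_0)\mathcal R(z_0)]^{-1}$. For the limiting operator, the bracket is invertible whenever $z$ is in the resolvent set of $L_\sigma$. So (B1) holds uniformly on compact subsets of that set.

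By Lemma 1 and the choice of $\lambda$, this set contains the circle $|z|=\rho$. It also contains the horizontal ray running to the left from $i\rho$.

**Matrix elements.** For very negative $\mathrm{Re}\,z$, the Laplace transform of the heat kernel gives

$$\langle b|(z-\tilde H)^{-1}|a\rangle=\langle b|e^{-\Phi_\sigma}(z-\tilde H_\sigma)^{-1}e^{\Phi_\sigma}|a\rangle .$$

This identity continues analytically along the ray to the circle. Our choice of cutoff gives, uniformly in $a$,

$$e^{\pm\Phi_\sigma}|a\rangle=(\lambda/J)^{\pm\sigma\cdot a}\,\big(|a\rangle+o(1)\big).$$

Choose $\sigma_i=\mathrm{sign}(b_i-a_i)$ and put $m=|a-b|$. In the Neumann series for $(z-L_\sigma)^{-1}$, only the term of order $m$ connects $a$ to $b$. With $\mathcal R_0=(z-D)^{-1}$, we obtain for $|z|=\rho$

$$\langle b|(z-\tilde H)^{-1}|a\rangle=J^m\big[\langle b|\mathcal R_0(-T\mathcal R_0)^m|a\rangle+o(1)\big]\tag{B2}$$

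at fixed $a,b$. We also obtain the bound $C(J/\lambda)^m$, uniformly in $a,b$.

Now symmetrize. The sorted matching minimizes the number of hops, and longer matchings contribute only at higher order. Hence (B2) and the uniform bound hold for bosons.

**The effective Hamiltonian.** Let $P$ be the spectral projector of $\tilde H$ on $(-\rho,\rho)$. Following des Cloizeaux [16], define on $\ell^2(\Gamma)$

$$G=I^\dagger PI,\qquad M=I^\dagger\tilde HPI,\qquad\mathcal I=PIG^{-1/2},\qquad K=G^{-1/2}MG^{-1/2}.$$

Integrate (B1), with $\sigma=0$, around the circle. This shows that $P$ differs by $o(1)$ from the projector onto $I\ell^2(\Gamma)$. It also gives $\|G-1\|\to0$ and $\|M\|\to0$. Therefore $\mathcal I$ is an isometry onto the range of $P$, with $\|\mathcal I-I\|\to0$ and $\tilde H\mathcal I=\mathcal IK$. The construction respects translations and reflection.

The entries of $G$ and $M$ are at most $C(J/\lambda)^{|a-b|}$. Introduce the submultiplicative norm

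$$\|B\|_*=\sup_a\sum_b|B(b,a)|\,(C_1J)^{-|a-b|}.$$

For a large fixed $C_1$ and large $V$, we have $\|G-1\|_*\le1/2$ and $\|M\|_*\le C$. The binomial series gives $\|G^{-1/2}\|_*\le C$, and (6) follows.

Suppose that no shortest path from $a$ to $b$ meets $\Gamma$ in between. Then the leading term of (B2) is $z^{-2}$ times a function that is analytic for $|z|\le\rho$ and equals $\tau(b,a)$ at zero. Hence $M(b,a)=J^m[\tau(b,a)+o(1)]$.

In the product defining $K(b,a)$, terms of total length greater than $m$ contribute $O(J^{m+1})$. The terms of length $m$ involve only $a$ and $b$. One of them is $M(b,a)(1+o(1))$. The others contain a diagonal entry of $M$, and so are $o(J^m)$. This proves (7). ∎

## Appendix C: Proof of Lemma 2

Let $f$ be the periodic ground state of $h$, normalized on a cell. Its energy is $\varepsilon_0=\varepsilon-O(J)$. Since $V\int f^2\sin^2x\le\varepsilon_0$, its mass outside any fixed neighbourhood of the well is $O(1/\Omega)$.

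Take a smooth cutoff $\chi$ inside the cell, equal to one near the well. Then

$$\langle\chi f,(h-\varepsilon_0)\chi f\rangle=\tfrac12\int\chi'^2f^2\to0 .$$

Symmetrized products of translates of $\chi f$ show that the trapped ground energy is at most $N\varepsilon+\min F+o(1)$.

The trap and the interaction are nonnegative, so $\sum_i(h_i-\varepsilon_0)$ has bounded expectation in the ground state. By (A2) with $\sigma=0$, the ground state is $I\varphi+o(1)$ for some $\varphi$.

Truncate the sum of trap and interaction at a height $\Lambda>\min F$. The result is bounded and uniformly continuous, so

$$\langle\varphi,\min(F,\Lambda)\,\varphi\rangle\le\min F+o(1).$$

Since $F\to\infty$, it has a gap above its minimum. Hence $\varphi$ concentrates on the minimizers. ∎

## Appendix D: Proof of Theorem 4

By (6), the Bloch matrix of $K$ is analytic. Each band is therefore either flat or contributes absolutely continuous spectrum. If no band is flat, the last claim of the theorem follows from (8) and the Riemann–Lebesgue lemma.

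We exclude flat bands by a variant of Thomas's argument [17]. Generic absence of flat bands is known for periodic graphs with finitely many sites per cell and independent site energies [18]. Here there are infinitely many configurations per cell, and their energies are sums of pair terms.

**Reduction to one-way hopping.** Suppose that a flat band $z_V$ exists along a sequence $V\to\infty$. Then $z_V\to0$. Form the Bloch matrices of $G$ and $M$ by weighting the entry $(b,a)$ with $\zeta^{\sum_i(b_i-a_i)}$. The determinant of $M-z_VG$ vanishes for $|\zeta|=1$, and hence throughout the annulus $CJ<|\zeta|<1/(CJ)$.

Put $\zeta=\mu/J$, with $\mu\ne0$ small. By (B2) and dominated convergence, only paths made of right hops survive as $V\to\infty$. The limit of $M$ is

$$P_\Gamma\,L\,P_L\,P_\Gamma,\qquad L=D-\mu T_+ .$$

These operators act on configurations modulo translation. Here $P_\Gamma$ projects onto $\Gamma$, and $P_L$ is the Riesz projector of $L$ for $|z|<\rho$.

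The two projectors are close for small $\mu$. So the vanishing of the determinant means that $L$ has a kernel. Taking a Schur complement, we find for all small $\mu$

$$\det\nolimits_\Gamma\big[P_\Gamma T_+(1+\mu QT_+)^{-1}P_\Gamma\big]=0 .\tag{D1}$$

**Reduction to a finite matrix.** Each Taylor coefficient of (D1) is a rational function of finitely many $W_r$, with algebraic coefficients. By algebraic independence, it vanishes identically.

Choose a prime $p$ larger than both $N$ and the diameter of $c$, and let $W_0=W_p\to\infty$. Then $Q$ tends to zero on every configuration that contains the distance $0$ or $p$.

A hop changes the diameter by at most one. So only the finite set $\mathcal S$ of singly occupied shapes of diameter less than $p$ remains accessible. Equation (D1) now says that the polynomial $\det_{\mathcal S}(D-\mu T_+)$ vanishes identically. Its top coefficient gives $\det_{\mathcal S}T_+=0$.

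**The finite matrix is invertible.** We use the determinant representation of walks in an alcove [19]. Since $T_+$ raises $\sum_ia_i$ by one, a null vector $\varphi$ can be chosen on representatives with a single value of this sum. Put

$$f(z_1,\dots,z_N)=\sum_a\varphi(a)\det\big[z_i^{a_j}\big].$$

Multiplication by $z_1+\dots+z_N$ performs the hard-core right hops. So $(z_1+\dots+z_N)f$ contains only determinants with $a_N-a_1=p$. These vanish whenever all the $z_i$ are $p$-th roots of unity.

A sum of $N<p$ such roots is never zero, because $1+z+\dots+z^{p-1}$ is irreducible. Hence $f$ vanishes at all these points.

The exponent vectors in $f$ have equal sums and spreads less than $p$. They are therefore distinct modulo $p$: if two were congruent but unequal, some difference of two coordinates would differ between them by at least $2p$. Fourier inversion on $\mathbb Z_p^N$ now gives $\varphi=0$, a contradiction. ∎

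## References

[1] J. P. Ronzheimer *et al.*, Phys. Rev. Lett. **110**, 205301 (2013).

[2] K. Winkler *et al.*, Nature **441**, 853 (2006).

[3] R. Roy, A. Trombettoni and B. Chakrabarti, *Expansion of strongly interacting dipolar bosons in 1D optical lattices*, arXiv:2403.10862.

[4] L. Barbiero, C. Menotti, A. Recati and L. Santos, Phys. Rev. B **92**, 180406 (2015).

[5] W.-H. Li, A. Dhar, X. Deng, K. Kasamatsu, L. Barbiero and L. Santos, Phys. Rev. Lett. **124**, 010404 (2020).

[6] W.-H. Li, X. Deng and L. Santos, Phys. Rev. Lett. **127**, 260601 (2021).

[7] S. Gupta, A. S. Aramthottil and L. Santos, arXiv:2610.18747.

[8] W.-H. Li *et al.*, *Cluster dynamics in two-dimensional lattice gases with inter-site interactions*, arXiv:2012.02663.

[9] E. M. Harrell, Ann. Phys. **119**, 351 (1979); B. Simon, Ann. Phys. **158**, 415 (1984).

[10] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

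[11] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[12] J. Asch and A. Knauf, Nonlinearity **11**, 175 (1998).

[13] W. P. Su, J. R. Schrieffer and A. J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).

[14] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).

[15] NIST Digital Library of Mathematical Functions, Eqs. 28.8.1 and 28.8.2.

[16] J. des Cloizeaux, Nucl. Phys. **20**, 321 (1960).

[17] L. E. Thomas, Commun. Math. Phys. **33**, 335 (1973).

[18] M. Faust and I. Kachkovskiy, arXiv:2509.01927.

[19] I. M. Gessel and D. Zeilberger, Proc. Amer. Math. Soc. **115**, 27 (1992).
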